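\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title[Solitons and scattering for the split-step Schr\"odinger equation]
{On the absence of solitons and large data scattering for the split-step nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the splitting scheme for the nonlinear Schr\"odinger equation on $\R^d$ with a fixed step size, that is, the Schr\"odinger equation with periodic nonlinear kicks. For the focusing cubic nonlinearity on the line, we prove that there is no soliton or breather in $H^1$, for any amplitude and any step size. This settles in the energy space a problem posed by Goussev \emph{et al}. For every polynomial nonlinearity and in every dimension, we show that the spatial moments of a nonzero orbit cannot all stay bounded. In three dimensions, we prove that the scheme scatters for all radial data in $L^2$, with no condition on the size of the data, on the step size, or on the sign and degree of the nonlinearity.
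\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$ and consider the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
\left\{\begin{array}{l}
\partial_t u=i\Delta u+ig(|u|^2)u,\quad (x,t)\in\R^d\times\R,\\
u(x,0)=\phi(x).
\end{array}\right.
\end{equation}
Throughout the paper, $g$ is a non-constant entire function which is real on $\R$ and satisfies $g(0)=0$. The main examples are polynomials, such as the focusing cubic nonlinearity $g(\rho)=\rho$ and the cubic-quintic one $g(\rho)=\rho-\rho^2$.

The two terms of \eqref{nls} generate the flows
$$
S(t)\phi=e^{it\Delta}\phi\quad\mbox{and}\quad N(t)\phi=e^{itg(|\phi|^2)}\phi .
$$
Both are continuous on $L^2(\R^d)$ and preserve its norm. Hence, for a step size $\tau>0$, the Lie splitting
\begin{equation}\label{lie}
Z(n\tau)\phi=\big(S(\tau)N(\tau)\big)^n\phi
\end{equation}
is defined for all $n$ and all $\phi\in L^2(\R^d)$. It is a standard numerical method for \eqref{nls} (see, e.g., \cite{L}). It is also a physical model. It describes a fiber link made of alternating dispersive and nonlinear segments \cite{DM}, and a condensate whose interaction is switched on in short periodic kicks \cite{G}.

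We ask what happens to \eqref{lie} when $\tau$ is fixed and $n\to\infty$, and in particular whether it has solitons. Goussev \emph{et al}.\ \cite{G} call $\phi\neq0$ a \emph{stroboscopic soliton} if $Z(\tau)\phi$ equals $\phi$ up to a phase and a translation. For $d=1$ and $g(\rho)=\rho$, they constructed formal expansions of such solitons and found them very robust in simulations; similar pulses were observed in \cite{DM}. They posed the existence of exact stroboscopic solitons as an open problem, and asked about higher dimensions as well. On the other hand, periodically perturbed solitons are expected to emit weak radiation \cite{Ke}. The difficulty is to prove that this radiation can never vanish. The closest rigorous results that we know are the following.
\begin{itemize}
\item (Bambusi, Faou and Gr\'ebert \cite{BFG}) Let $d=1$ and $g(\rho)=\rho$. If space is also discretized, with a mesh size $h$ such that $\tau/h^2$ is small enough, then symmetric data near the ground state stay near it for long times.
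\item (Carles and Su \cite{CS}) For a frequency filtered version of \eqref{lie}, a range of defocusing powers, and $\phi\in H^1$ with $|x|\phi\in L^2$, the scheme obeys global space-time bounds and converges uniformly in time. In the focusing case, the data must be small.
\item (Bal \cite{B}) Replace $g(|u|^2)$ by a fixed bounded potential $V$. If $|V(x)|\leq Ce^{-a|x|^\beta}$ with $a>0$ and $\beta>2$, or with $\beta=2$ and $\tau>\pi/(4a)$, then the resulting linear scheme has no eigenvalue. The proof counts the zeros of an entire Fourier transform. It does not reach the exponential decay expected of a soliton.
\item (Tao \cite{T}, Liu and Soffer \cite{LS}) For the focusing cubic equation on $\R^3$ and for more general interactions in continuous time, radial solutions which are bounded in $H^1$ split asymptotically into a free wave and a weakly localized part.
\end{itemize}

Our first result shows that solitons and breathers do not exist.

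\begin{thm}\label{thm-sol}
Let $d\geq1$, $\tau>0$, and $\phi\in H^s(\R^d)$ with $s\geq1$ and $s>\frac d2$. Suppose that
$$
Z(p\tau)\phi=e^{i\theta}\phi(\cdot-x_0)
$$
for some integer $p\geq1$, $\theta\in\R$ and $x_0\in\R^d$. Then $\phi=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d=1$, and $g(\rho)>0$ for all small $\rho>0$;
\item[(b)] $\theta-\frac{|x_0|^2}{4p\tau}\notin2\pi\Z$.
\end{enumerate}
\end{thm}

Case (a) with $g(\rho)=\rho$ and $s=p=1$ answers the problem of \cite{G} negatively in $H^1(\R)$. The next result needs no periodicity and has no exceptional phase. For $d=1$, it says that the variance of every wave packet is unbounded.

\begin{thm}\label{thm-mom}
Let $\sigma=1$ if $d=1$, and $\sigma>\frac{d+1}{2}$ if $d\geq2$. For any $\tau>0$ and any nonzero $\phi\in L^2(\R^d)$, we have
$$
\limsup_{n\to\infty}\ \inf_{y\in\R^d}\int_{\R^d}|x-y|^{2\sigma}\,|Z(n\tau)\phi(x)|^2\,dx=\infty .
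$$
\end{thm}

For radial data in three dimensions, we determine the large time behavior completely.

\begin{thm}\label{thm-scat}
Let $d=3$ and $\tau>0$. For any radial $\phi\in L^2(\R^3)$, there is $\phi_+\in L^2(\R^3)$ such that
$$
\lim_{n\to\infty}\big\|Z(n\tau)\phi-S(n\tau)\phi_+\big\|_{L^2(\R^3)}=0 .
$$
\end{thm}

No smallness, sign condition or a priori bound is assumed here. In particular, if $\phi$ is a radial standing wave of \eqref{nls}, even a stable one, then the scheme eventually turns all of its mass into radiation, however small $\tau$ is.

\begin{rem}
(i) Theorems \ref{thm-sol} and \ref{thm-scat} also hold for the Strang splitting, because $(S(\tau/2)N(\tau)S(\tau/2))^n=S(-\tau/2)Z(n\tau)S(\tau/2)$.

(ii) Some assumption on $g$ is necessary. For $g(\rho)=\log\rho$, a direct computation shows that $\exp\big(-\frac{|x|^2}{2(1+i\tau)}\big)$ is a stroboscopic soliton.

(iii) We do not prove scattering for non-radial data. Outside the radial three-dimensional case, we also do not exclude a soliton which violates the hypotheses of Theorem \ref{thm-sol} and, at the same time, has an infinite moment of order $2\sigma$.
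\end{rem}

Replacing $\phi$ by $\phi(\sqrt\tau\,\cdot)$ and $g$ by $\tau g$, we assume from now on that $\tau=1$. Then $u_n=Z(n)\phi$ satisfies the Duhamel formula
\begin{equation}\label{duh}
u_n=S(n)\phi+\sum_{k=0}^{n-1}S(n-k)F_k,\qquad F_k=\big(e^{ig(|u_k|^2)}-1\big)u_k .
\end{equation}
Estimating this formula by time-discrete dispersive bounds is a technique of Ignat \cite{I} and of Choi and Koh \cite{CK}, who use a frequency filter. No filter is needed here.

All three theorems follow from one Liouville theorem, which we state in one space variable. Let $\A$ be either $\mathbb{C}$, or $H^{s}(\R^{d-1})$ with $d\geq2$ and $s>\frac{d-1}{2}$. It is a Hilbert space, and an algebra with a bounded product. Let $U(t)$ be the identity in the first case and the free Schr\"odinger group on $\R^{d-1}$ in the second. On $L^2(\R;\A)$ we write $S(t)=e^{it\partial_x^2}U(t)$. Below, the case $\kappa=1$ corresponds to radial functions on $\R^3$.

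\begin{thm}\label{thm-liou}
Let $\kappa\in\{0,1\}$. For $n\in\Z$, let $u_n:\R\to\A$ and $v_n=x^\kappa u_n$ satisfy
\begin{equation}\label{orbit}
v_{n+1}=S(1)(v_n+f_n),\qquad f_n=\big(e^{ig(u_n\overline{u_n})}-1\big)v_n .
\end{equation}
Suppose that
\begin{equation}\label{bounds}
\sup_{n\in\Z}\Big(\|u_n\|_{L^\infty(\R;\A)}+\|xu_n\|_{L^2(\R;\A)}+\|u_n\|_{C^{1/2}(\{|x|\geq1\};\A)}\Big)<\infty
\end{equation}
and that the orbit does not radiate, in the sense that
\begin{equation}\label{nonrad}
S(-n)v_n\rightharpoonup0\quad\mbox{weakly in }L^2(\R;\A)\mbox{ as }n\to\pm\infty .
\end{equation}
Then $u_n=0$ for all $n$.
\end{thm}

The proof has two parts. First, \eqref{nonrad} lets us express the incoming part of $v_n$ through the past and the outgoing part through the future. From this we show that $v_n$ and $w_n=v_n+f_n$ are holomorphic in sectors at $x=\pm\infty$. Second, the free flow turns such functions into entire functions of order at most two. Thus $v_n=S(1)w_{n-1}$ and $w_n=S(-1)v_{n+1}$ are both of finite order. Their quotient is the exponential of an entire function which decays on the real axis, and Hadamard's theorem forces that function to vanish. The argument is not perturbative. In particular, it needs no non-vanishing Stokes constant, in contrast with the theory of small Klein--Gordon breathers \cite{GGSZ}.

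Several tools are borrowed. Reducing large time behavior to a Liouville theorem for limit orbits is the strategy of Martel and Merle \cite{MM}. The pairing of two Duhamel formulas with incoming and outgoing waves follows Tao \cite{T}. Our contours are a form of exterior complex scaling \cite{Si}, and the last step toward Theorem \ref{thm-scat} is Kato's method of smooth perturbations \cite{K}.

Here is the plan of the paper. Section \ref{sec-pre} contains the linear estimates. Theorem \ref{thm-liou} is proved in Section \ref{sec-liou}. Theorems \ref{thm-scat}, \ref{thm-mom} and \ref{thm-sol} are deduced in Sections \ref{sec-scat}, \ref{sec-mom} and \ref{sec-sol}, respectively.

\medskip

\noindent\textbf{Notations}
\begin{itemize}
\item $A\lesssim B$ means $A\leq CB$. The constant may depend on $g$ and on the orbit under study, but never on a time index.
\item $\jb{z}=(1+|z|^2)^{1/2}$, and $\|\cdot\|$ without a subscript is the norm of $\A$.
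\item $\Sigma_\delta=\{re^{i\vartheta}:r\geq0,\ |\vartheta|\leq\delta\}$, and $h^*(z)=\overline{h(\bar z)}$.
\item $P_\pm$ are the projections onto the frequencies $\pm\xi>0$ in the variable $x\in\R$.
\item A function is called holomorphic on a closed set if it is continuous there and holomorphic in the interior.
\end{itemize}

\section{Preliminary lemmas}\label{sec-pre}

Let $K_m$ be the convolution kernel of $P_-e^{im\partial_x^2}$ for $m\geq1$, and that of $-P_+e^{im\partial_x^2}$ for $m\leq0$. Thus $K_0$ is the boundary value from the upper half-plane of $K_0(z)=\frac1{2\pi iz}$.

\begin{lem}\label{lem-ker}
For $m\neq0$ the kernel $K_m$ is entire, and for each $l\geq0$ we have
\begin{align}
|K_m^{(l)}(z)|&\lesssim\big(|m|^{1/2}+|z|\big)^{-1-l}&&\mbox{if }z\in\Sigma_{\pi/8},\label{k1}\\
|K_m^{(l)}(z)|&\lesssim|m|^{-\frac{1+l}2}\big\langle|m|^{-1/2}z\big\rangle^{l}&&\mbox{if }z\in\R\mbox{ or }|z|\leq3|m|^{1/2}.\label{k2}
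\end{align}
\end{lem}

\begin{proof}
For $m\geq1$ we have $K_m(x)=\frac1{2\pi}\int_0^\infty e^{-ix\xi-im\xi^2}d\xi$ and $K_{-m}=-K_m^*$. Rotating the contour by $-\pi/4$ gives $K_m(z)=m^{-1/2}\Psi(m^{-1/2}z)$, where
$$
\Psi(z)=\frac{e^{-i\pi/4}}{2\pi}\int_0^\infty\exp\big(-e^{i\pi/4}zt-t^2\big)\,dt
$$
is entire. On $\Sigma_{\pi/8}$ we have $\re(e^{i\pi/4}z)\gtrsim|z|$, so $|\Psi^{(l)}(z)|\lesssim\jb{z}^{-1-l}$. This is \eqref{k1}. The identity $\Psi(z)+\Psi(-z)=(4\pi i)^{-1/2}e^{iz^2/4}$ then gives $|\Psi^{(l)}(x)|\lesssim\jb{x}^l$ on $\R$. Since $\Psi^{(l)}$ is also bounded on $\{|z|\leq3\}$, we obtain \eqref{k2}.
\end{proof}

\begin{lem}\label{lem-rep}
Let $v_n\in L^2(\R;\A)$ and $f_n\in(L^1\cap L^2)(\R;\A)$ satisfy $v_{n+1}=S(1)(v_n+f_n)$ and \eqref{nonrad}. Then, weakly in $L^2(\R;\A)$,
\begin{equation}\label{rep}
v_n=-P_+f_n+\lim_{M\to\infty}\sum_{0<|m|\leq M}K_m*U(m)f_{n-m}.
\end{equation}
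\end{lem}

\begin{proof}
Iterating the equation in both time directions, we get
$$
v_n=S(M)v_{n-M}+\sum_{m=1}^MS(m)f_{n-m}=S(-M-1)v_{n+M+1}-\sum_{m=-M}^{0}S(m)f_{n-m}.
$$
Apply $P_-$ to the first expression and $P_+$ to the second, add them, and use \eqref{nonrad}.
\end{proof}

The term $P_+f_n$ will be handled with the classical Plemelj--Privalov theorem. It extends to $\A$-valued functions by duality.

\begin{theoremalpha}[See \cite{Mu}]\label{thm-pp}
Let $0<\gamma<1$, $0\leq\delta\leq\pi/8$, and $\Lambda=(-\infty,R]\cup(R+e^{-i\delta}[0,\infty))$. If $h\in C^\gamma(\Lambda)$ is supported in a disc of radius $3$, then $\int_\Lambda\frac{h(y)}{z-y}dy$ extends from the region above $\Lambda$ to a $C^\gamma$ function on its closure, with norm at most $C_{\gamma,\delta}\|h\|_{C^\gamma(\Lambda)}$.
\end{theoremalpha}

For a closed set $E\subset\mathbb{C}$ and $a\geq0$, let $X^a(E)$ be the Banach space of sequences $f=(f_n)_{n\in\Z}$ of $\A$-valued functions, holomorphic on $E$, such that
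$$
\|f\|_{a,E}=\sup_{n\in\Z}\ \sup_{z\in E}\ \jb{z}^a\bigg(\|f_n(z)\|+\sup_{z'\in E,\ 0<|z-z'|\leq1}\frac{\|f_n(z)-f_n(z')\|}{|z-z'|^{1/10}}\bigg)<\infty .
$$
For $E\subset\R$ this is just a weighted H\"older space. With a constant independent of $E$,
\begin{equation}\label{alg}
\|fh\|_{a+b,E}\lesssim\|f\|_{a,E}\|h\|_{b,E}.
\end{equation}
We will use the sets $\Omega_{R,\delta}=[0,R]\cup(R+\Sigma_\delta)$. Note that $\Omega_{R,0}=[0,\infty)$.

The series in \eqref{rep} need not converge absolutely, so we subtract Taylor polynomials from its kernels. For $j\in\{2,3\}$ and $m\neq0$, set
$$
\widetilde K_m(z,y)=K_m(z-y)-\sum_{l=0}^{j-1}K_m^{(l)}(z)\frac{(-y)^l}{l!}.
$$
For a sequence $f$ of functions on $[0,\infty)$, extended by zero, and for $x\geq0$, define
\begin{equation}\label{defT}
\begin{split}
(Tf)_n(x)={}&-P_+f_n(x)-K_0(x+1)\int_0^\infty f_n(y)\,dy\\
&+\sum_{m\neq0}\int_0^\infty\widetilde K_m(x,y)\,U(m)f_{n-m}(y)\,dy .
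\end{split}
\end{equation}

\begin{lem}\label{lem-T}
Let $j-2<a<j-1$, and suppose that $f$ vanishes on $[0,1]$.
\begin{enumerate}
\item[(i)] We have
$$
\|Tf\|_{a,[0,\infty)}\lesssim\|f\|_{a,[0,\infty)}+\sup_{n\in\Z}\ \sup_{L\geq1}\ L^{1+a}\int_L^\infty\|f_n(y)\|\,dy .
$$
If the right hand side is finite, the series in \eqref{defT} converges pointwise, with uniformly bounded partial sums.
\item[(ii)] Let $R\geq2$ and $0\leq\delta\leq\pi/8$. If $f\in X^{a+2}(\Omega_{R,\delta})$, then $Tf$ extends to an element of $X^a(\Omega_{R,\delta})$, and
$$
\|Tf\|_{a,\Omega_{R,\delta}}\lesssim\|f\|_{a+2,\Omega_{R,\delta}}
$$
with a constant independent of $R$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts together, taking $\delta=0$ in (i). Let $\Gamma^-=[0,R]\cup(R+e^{-i\delta}[0,\infty))$. For $z\in R+\Sigma_\delta$, let $\Gamma_z$ consist of the segments $[0,R]$ and $[R,z]$ followed by the half-line $z+[0,\infty)$. For $z\in[0,R]$, let $\Gamma_z=[0,\infty)$. After normalizing $f$, we may assume in both parts that $\|f\|_{a,\Omega_{R,\delta}}\leq1$ and that each of these contours $\Gamma$ satisfies
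\begin{equation}\label{norm}
\int_{\Gamma\cap\{|y|\geq L\}}\|f_n(y)\|\,|dy|\leq\jb{L}^{-1-a}\quad\mbox{for all }n\in\Z,\ L\geq0 .
\end{equation}

\textbf{Step 1.} Put $h(y)=(1+y)f_n(y)$. By Cauchy's theorem, the first line of \eqref{defT} is the restriction to $[0,\infty)$ of
\begin{equation}\label{cauchy}
\frac1{2\pi i(z+1)}\int_{\Gamma^-}\frac{h(y)}{z-y}\,dy,
\end{equation}
where boundary values are taken from above $\Gamma^-$. Fix $z_0\in\Omega_{R,\delta}$. Split $h$ with a smooth cut-off which equals $1$ for $|y-z_0|\leq2$ and $0$ for $|y-z_0|\geq3$. By Theorem \ref{thm-pp}, the near part contributes $O(\jb{z_0}^{1-a})$ to the $C^{1/10}$ norm of the integral. By \eqref{norm}, the far part contributes at most
$$
C\int_{\Gamma^-}\frac{\|h(y)\|}{\jb{z_0-y}}\,|dy|\lesssim\jb{z_0}^{-1}+\jb{z_0}^{-a}
$$
to its $C^1$ norm on $\{|z-z_0|\leq1\}$. Since $0<a<2$, the function \eqref{cauchy} is bounded in $X^a(\Omega_{R,\delta})$.

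\textbf{Step 2.} We extend the $m$-th term of the series in \eqref{defT} by
$$
I_m(z)=\int_{\Gamma_z}\widetilde K_m(z,y)\,U(m)f_{n-m}(y)\,dy .
$$
In (ii), cut $\Gamma_z$ at the point $z+t$. The truncated integral is holomorphic on $R+\Sigma_\delta$, because the integrand is holomorphic in both variables there. Its derivative is the corresponding integral of $\partial_z\widetilde K_m$ plus an endpoint term of size $O(t^{j-3-a})$. Letting $t\to\infty$ and using \eqref{k2}, we see that $I_m$ is holomorphic on $R+\Sigma_\delta$ and that $I_m'$ is obtained by differentiating the kernel. On the real half-line, the same formula for $I_m'$ holds in both parts by dominated convergence.

It remains to show that $\sum_{m\neq0}(\|I_m(z)\|+\|I_m'(z)\|)\lesssim\jb{z}^{-a}$. Let $\nu\in\{0,1\}$, let $L\geq1$ be dyadic, and consider $y\in\Gamma_z$ with $L/2\leq|y|\leq L$.

If $|y|<|z|/2$, then $y$ precedes $z$ on $\Gamma_z$. Hence $z-ty\in\Sigma_\delta$ and $|z-ty|\geq|z|/2$ for $t\in[0,1]$. Taylor's formula and \eqref{k1} give $|\partial_z^\nu\widetilde K_m|\lesssim L^j(|m|^{1/2}+|z|)^{-1-j}$. The sum of these bounds over $m\neq0$ is $O(L^j\jb{z}^{1-j})$.

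If $|y|\geq|z|/2$, then $|z-ty|\leq3L$ for $t\in[0,1]$. For $|m|\geq L^2$, Taylor's formula and \eqref{k2} give $|\partial_z^\nu\widetilde K_m|\lesssim L^j|m|^{-(1+j)/2}$. For $|m|<L^2$, we note that $z-y\in\Sigma_\delta\cup(-\infty,0]$ and estimate each term separately:
$$
|\partial_z^\nu\widetilde K_m|\lesssim|m|^{-1/2}+L|m|^{-3/2}+\sum_{l=0}^{j-1}L^l\big(|m|^{1/2}+|z|\big)^{-1-l}.
$$
The sum of these bounds over all $m\neq0$ is $O\big(L\,(L/\jb{z})^{j-2}\log(2+L/\jb{z})\big)$.

Since \eqref{norm} is uniform in $n$, we conclude that
\begin{align*}
\sum_{m\neq0}\|I_m^{(\nu)}(z)\|
&\lesssim\sum_{L\lesssim\jb{z}}L^{j-1-a}\jb{z}^{1-j}+\sum_{L\gtrsim\jb{z}}L^{-a}\Big(\frac L{\jb{z}}\Big)^{j-2}\log\Big(2+\frac L{\jb{z}}\Big)\\
&\lesssim\jb{z}^{-a},
\end{align*}
where we used $j-2<a<j-1$.
\end{proof}

\section{The Liouville theorem for non-radiating orbits}\label{sec-liou}

This section is devoted to Theorem \ref{thm-liou}. We first derive it from the following proposition, whose proof is given afterwards.

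\begin{prop}\label{prop-tail}
Under the assumptions of Theorem \ref{thm-liou}, there are $R>0$ and $\delta\in(0,\pi/8)$ such that every $v_n$ and every $f_n$ has a bounded holomorphic extension from $[R,\infty)$ to $R+\Sigma_\delta$.
\end{prop}

Both proofs use the bound
\begin{equation}\label{half}
\|u_n(x)\|\lesssim\jb{x}^{-1/2}.
\end{equation}
To see it, let $|x|\geq1$ and $A=\|u_n(x)\|$. By the H\"older bound in \eqref{bounds}, $\|u_n\|\geq A/2$ on an interval of length $cA^2$ which starts at $x$ and points away from the origin. The $L^2$ bound then gives $x^2A^4\lesssim1$.

\begin{proof}[Proof of Theorem \ref{thm-liou}]
Let $w_n=v_n+f_n$. The assumptions are invariant under $x\mapsto-x$. By Proposition \ref{prop-tail}, we may therefore assume that $v_n$ and $w_n$ are bounded and holomorphic on both sectors $\pm(R+\Sigma_\delta)$.

Let $\mathcal C$ be the contour formed by $[-R,R]$ and the two rays $\pm(R+e^{i\delta}[0,\infty))$, oriented from left to right. For almost every real $z$, we have
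\begin{equation}\label{fres}
v_{n+1}(z)=(4\pi i)^{-1/2}\int_{\mathcal C}e^{i(z-y)^2/4}\,U(1)w_n(y)\,dy .
\end{equation}
Indeed, apply $S(1)$ to the restriction of $w_n$ to $[-L,L]$ and deform the contour. On the vertical segments $y=\pm(L+ib)$, $b\geq0$, the exponential has modulus $e^{-(L\mp z)b/2}$. These segments thus contribute $O(1/L)$, and \eqref{fres} follows as $L\to\infty$.

On the rays $y=\pm(R+te^{i\delta})$ we have, for all complex $z$,
$$
\big|e^{i(z-y)^2/4}\big|\leq\exp\Big(C\jb{z}^2+C\jb{z}t-\frac{t^2}4\sin2\delta\Big).
$$
Hence \eqref{fres} extends $v_{n+1}$ to an entire function with $\|v_{n+1}(z)\|\leq Ce^{C|z|^2}$. Using $w_n=S(-1)v_{n+1}$ and the conjugate contour, we obtain the same conclusion for $w_n$. This holds for every $n\in\Z$. Since $u_n$ is bounded near $x=0$, the function $u_n=z^{-\kappa}v_n$ is entire too.

If $\A=H^s(\R^{d-1})$, we now evaluate all functions at an arbitrary point of $\R^{d-1}$. So we may regard $u_n$, $v_n$ and $w_n$ as scalar entire functions of order at most two. By \eqref{orbit} and the identity theorem,
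$$
w_n(z)=\exp\big(ig(u_n(z)u_n^*(z))\big)\,v_n(z)\quad\mbox{for all }z\in\mathbb{C}.
$$
Suppose that $v_n\not\equiv0$. Then $v_n$ and $w_n$ have the same zeros with the same multiplicities. By Hadamard's factorization theorem, $w_n/v_n$ is the exponential of a polynomial. Thus $g(u_nu_n^*)$ is a polynomial. By \eqref{half} and $g(0)=0$, it tends to zero along the real axis, so it vanishes identically.

It follows that the continuous function $|u_n|^2$ on $\R$ takes its values in the zero set of $g$, which is discrete. It is therefore constant, and the constant is zero by \eqref{half}. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tail}]
We fix
$$
j=3-\kappa,\qquad\alpha=\tfrac65-\kappa,\qquad\beta=\tfrac75-\kappa,
$$
so that $j-2<\alpha<\beta<j-1$. Let $\eta_R$ be equal to $0$ on $(-\infty,R-1]$, affine on $[R-1,R]$, and equal to $1$ on $R+\Sigma_{\pi/8}$. We write $\eta=\eta_2$.

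\medskip
\noindent\textbf{Step 1. Bounds for the source.}
We have $f_n=x^\kappa\Theta(u_n,\overline{u_n})$, where $\Theta(a,b)=(e^{ig(ab)}-1)a$ is entire and vanishes to at least third order at the origin. By \eqref{bounds} and \eqref{half},
$$
\|f_n(x)\|\lesssim\jb{x}^{\kappa-\frac32},\qquad
\int_{|x|\geq L}\|f_n(x)\|\,dx\lesssim\jb{L}^{\kappa-\frac52},
$$
and $\|f_n\|_{C^{1/2}([x,x+1])}\lesssim x^{\kappa-1}$ for $x\geq1$. Interpolation gives $\|f_n\|_{C^{1/10}([x,x+1])}\lesssim x^{-\beta}$ for $x\geq1$. Hence Lemma \ref{lem-rep} applies, and Lemma \ref{lem-T} (i) shows that
\begin{equation}\label{Tf}
T(\eta f)\in X^\beta([0,\infty)).
\end{equation}

\medskip
\noindent\textbf{Step 2. The remainder is holomorphic.}
Define $\psi=v-T(\eta f)$ on $[1,\infty)$. The moments $\mu_{l,n}=\int\frac{(-y)^l}{l!}\eta f_n\,dy$, $0\leq l<j$, are bounded in $n$ by Step 1. Subtract the partial sums of \eqref{defT} from those of \eqref{rep}, differentiate $j$ times, and pass to the limit in distributions on $(3,\infty)$. We get
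\begin{align*}
\psi_n^{(j)}(x)={}&\sum_{m\in\Z}\int_{-\infty}^2K_m^{(j)}(x-y)(1-\eta(y))\,U(m)f_{n-m}(y)\,dy\\
&+K_0^{(j)}(x+1)\mu_{0,n}+\sum_{m\neq0}\sum_{l=0}^{j-1}K_m^{(j+l)}(x)\,U(m)\mu_{l,n-m}.
\end{align*}
By \eqref{k1} and $j\geq2$, the right hand side converges uniformly for $x\in3+\Sigma_{\pi/8}$, and it is bounded there uniformly in $n$. Also, $\psi_n$ is uniformly bounded on $[3,4]$, and hence so are its derivatives of order less than $j$. Integrating $j$ times, we find that $\psi_n$ extends holomorphically to $3+\Sigma_{\pi/8}$, with
\begin{equation}\label{poly}
\|\psi_n(z)\|\lesssim|z|^j .
\end{equation}

\medskip
\noindent\textbf{Step 3. The remainder decays in a sector.}
The set $\{|z|\geq20,\ |\arg z|\leq\pi/16\}$ lies in the interior of $3+\Sigma_{\pi/8}$. On it we define the holomorphic function $H(z)=\psi_n(z\,\cdot)$ with values in $L^2([1,2];\A)$. For real $x\geq20$, \eqref{bounds} and \eqref{Tf} give
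$$
\|H(x)\|_{L^2}\lesssim x^{-1/2}\|v_n\|_{L^2([x,2x];\A)}+x^{-\beta}\lesssim x^{\kappa-\frac32}+x^{-\beta}\lesssim x^{-\beta}.
$$
Consider the function
$$
\log\|H(e^{t+i\vartheta})\|_{L^2}+t\Big(\beta-\frac{16}\pi(j+\beta)|\vartheta|\Big).
$$
Since $t\vartheta$ is harmonic, this function is subharmonic on each of the two half-strips $\{t>\log20,\ 0<\pm\vartheta<\pi/16\}$. By the last estimate and \eqref{poly}, it is bounded above on their boundaries, uniformly in $n$, and it is at most $Ct$ inside. By the Phragm\'en--Lindel\"of principle, it is bounded above uniformly in $n$.

Choose $\delta>0$ with $\frac{48}{\pi}(j+\beta)\delta\leq\beta-\alpha$. Then $\|H(z)\|_{L^2}\lesssim|z|^{-\alpha}$ for $|z|\geq20$ and $|\arg z|\leq3\delta$. Integrating in $\arg z$, we see that the mean square of $\|\psi_n\|$ over $\Sigma_{3\delta}\cap\{r\leq|z|\leq2r\}$ is $O(r^{-2\alpha})$ for $r\geq20$. The mean value property and Cauchy's estimate now give
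\begin{equation}\label{psi}
\|\psi_n(z)\|+\|\psi_n'(z)\|\lesssim|z|^{-\alpha}\quad\mbox{for }z\in\Sigma_\delta,\ |z|\geq50 .
\end{equation}
Together with \eqref{Tf} and \eqref{bounds}, this shows that $v\in X^\alpha([1,\infty))$, that is, $u\in X^{6/5}([1,\infty))$. Expanding $\Theta$ in its power series and using \eqref{alg}, we obtain
\begin{equation}\label{fgood}
\eta f\in X^{\alpha+12/5}([0,\infty)).
\end{equation}

\medskip
\noindent\textbf{Step 4. A contraction.}
For $R\geq51$, let $E_R=[R-1,R]\cup(R+\Sigma_\delta)$. For $V\in X^\alpha(E_R)$, put
$$
\mathcal F(V)_n(z)=z^\kappa\,\Theta\big(z^{-\kappa}V_n(z),\,z^{-\kappa}V_n^*(z)\big).
$$
By \eqref{alg}, the map $\mathcal F$ is Lipschitz from the ball of radius $A$ in $X^\alpha(E_R)$ to $X^{\alpha+12/5}(E_R)$, with a constant $C_A$ independent of $R$. Hence, on this ball,
\begin{equation}\label{lip}
\|\mathcal F(V)-\mathcal F(W)\|_{\alpha+2,E_R}\lesssim C_AR^{-2/5}\|V-W\|_{\alpha,E_R}.
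\end{equation}
Now define, on $E_R$,
$$
\Phi(V)=\psi+T\big((\eta-\eta_R)f+\eta_R\mathcal F(V)\big).
$$
Here $(\eta-\eta_R)f$ is supported in $[1,R]$ and vanishes at $R$, so its extension by zero belongs to $X^{\alpha+2}(\Omega_{R,\delta})$. By \eqref{fgood}, its norm is bounded uniformly in $R$. The function $\eta_R\mathcal F(V)$ is extended by zero to $[0,R-1]$.

By Lemma \ref{lem-T} (ii) and \eqref{psi}, we can fix
$$
A\geq\|v\|_{\alpha,[1,\infty)}+2\sup_{R\geq51}\|\Phi(0)\|_{\alpha,E_R}.
$$
By \eqref{lip}, for large $R$ the map $\Phi$ has Lipschitz constant at most $1/2$ on the closed ball of radius $A$ in $X^\alpha(E_R)$. It therefore has a fixed point $V$ in this ball.

For large $R$, the same formula also defines a contraction of the ball of radius $A$ in $X^\alpha([R-1,\infty))$. The restriction of $V$ is a fixed point of this second map. So is $v$, by the definition of $\psi$ and because $\mathcal F(v)=f$. Hence $V=v$ on $[R-1,\infty)$, and $V$ and $\mathcal F(V)$ are the required extensions.
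\end{proof}

\section{Scattering of $Z$ for radial data in $d=3$}\label{sec-scat}

We now prove Theorem \ref{thm-scat}. The compactness that we need comes from the conservation of mass alone, through the following lemma.

\begin{lem}\label{lem-rad}
Let $F\in(L^1\cap L^2)(\R^3)$ be radial, and let $m\neq0$. Then, for $r=|x|>0$,
$$
|S(m)F(r)|+\frac r{1+r}\,|\partial_rS(m)F(r)|\lesssim|m|^{-3/2}\big(\|F\|_{L^1}+\|F\|_{L^2}\big).
$$
\end{lem}

\begin{proof}
Let $\sinc t=t^{-1}\sin t$. Averaging the kernel over spheres, we get
$$
S(m)F(r)=(4\pi im)^{-3/2}\int_{\R^3}e^{i(r^2+|y|^2)/(4m)}\sinc\Big(\frac{r|y|}{2m}\Big)F(y)\,dy .
$$
This gives the first bound. Since $|\sinc t|+|\sinc't|\lesssim|t|^{-1}$, the $r$-derivative of the integrand is $O\big((|y|^{-1}+r^{-1})|F(y)|\big)$. The second bound follows because $|y|^{-1}\in L^2(\R^3)+L^\infty(\R^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-scat}]
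In \eqref{duh} we have $|F_n|\lesssim\min(|u_n|,|u_n|^3)\leq|u_n|^2$. Hence $F_n$ is bounded in $L^1\cap L^2$. Set $D_n=u_n-S(n)\phi$. This sequence is bounded in $L^2$, and Lemma \ref{lem-rad} gives
\begin{equation}\label{Dn}
|D_n(r)|\lesssim1,\qquad|\partial_rD_n(r)|\lesssim1+r^{-1}.
\end{equation}
Arguing as for \eqref{half}, we also get $r^2|D_n(r)|^3\lesssim1$. By the Arzel\`a--Ascoli theorem on annuli, together with these bounds, $\{D_n\}$ is precompact in $L^{12/5}(\R^3)$.

The series $\sum_{k\geq1}S(-k)F_k$ converges in $L^\infty$. Hence the bounded sequence $S(-n)u_n$ has a weak limit $\phi_+$ in $L^2$. For $1\leq M\leq n$, we have
\begin{equation}\label{two}
\begin{split}
S(M)u_{n-M}-S(n)\phi&=\sum_{0\leq k<n-M}S(n-k)F_k,\\
S(-M)u_{n+M}-S(n)\phi_+&=-\sum_{k\geq n+M}S(n-k)F_k ,
\end{split}
\end{equation}
and both right hand sides are $O(M^{-1/2})$ in $L^\infty$.

\medskip
\noindent\textbf{Step 1.} We claim that $D_n\to0$ in $L^{12/5}$.

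Take any sequence $n_l\to\infty$. By a diagonal argument, we may assume that $D_{n_l+n}\to\tilde u_n$ in $L^{12/5}$ for each $n\in\Z$. Free waves tend to zero in $L^2_{\rm loc}$. Therefore $u_{n_l+n}\to\tilde u_n$ and $N(1)u_{n_l+n}\to N(1)\tilde u_n$ in $L^2_{\rm loc}$, and weakly in $L^2$. It follows that $\tilde u_{n+1}=S(1)N(1)\tilde u_n$ for all $n\in\Z$.

The functions $\tilde u_n$ are radial, bounded in $L^2$, and satisfy \eqref{Dn}. Taking weak limits in \eqref{two} along $n=n_l$, we find
$$
\|S(\mp M)\tilde u_{\pm M}\|_{L^\infty}\lesssim M^{-1/2}.
$$
Thus $S(-n)\tilde u_n\rightharpoonup0$ in $L^2$ as $n\to\pm\infty$.

The map $h\mapsto xh(|x|)$ is a constant multiple of a unitary map from the radial functions in $L^2(\R^3)$ onto the odd functions in $L^2(\R)$, and it intertwines the two free flows. So the profiles $\tilde u_n(|x|)$ satisfy the assumptions of Theorem \ref{thm-liou} with $\kappa=1$ and $\A=\mathbb{C}$. Hence $\tilde u_0=0$, which proves the claim.

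\medskip
\noindent\textbf{Step 2.} Let $W_n=|e^{ig(|u_n|^2)}-1|^{1/2}$. Then $W_n\leq\sqrt2$ and
$$
W_n\lesssim\min(1,|S(n)\phi|)+|D_n| .
$$
We have $\|\min(1,|h|)\|_{L^{12/5}}\leq\|h\|_{L^2}^{5/6}$. Approximating $\phi$ by Schwartz functions and using Step 1, we get $\|W_n\|_{L^{12/5}}\to0$. For $n\neq k$, the dispersive estimate from $L^{12/11}$ to $L^{12}$ yields
\begin{equation}\label{WSW}
\|W_nS(n-k)W_k\|_{L^2\to L^2}\lesssim|n-k|^{-5/4}\|W_n\|_{L^{12/5}}\|W_k\|_{L^{12/5}},
\end{equation}
while for $n=k$ the left hand side is at most $2$. By the $TT^*$ argument,
\begin{equation}\label{kato}
\sum_{n\geq0}\|W_nS(n)h\|_{L^2}^2\lesssim\|h\|_{L^2}^2,\qquad
\Big\|\sum_{k\geq0}S(-k)W_kh_k\Big\|_{L^2}^2\lesssim\sum_{k\geq0}\|h_k\|_{L^2}^2 .
\end{equation}

Write $F_k=W_kh_k$ with $|h_k|=W_k|u_k|$, and put $a_k=\|h_k\|_{L^2}$. Given $\varepsilon>0$, by \eqref{duh} and \eqref{WSW} there is $n_0$ such that
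$$
a_n\leq\|W_nS(n-n_0)u_{n_0}\|_{L^2}+\varepsilon\sum_{n_0\leq k<n}(n-k)^{-5/4}a_k\quad\mbox{for }n\geq n_0 .
$$
Take the $\ell^2$ norm over $n_0\leq n\leq n_1$. For small $\varepsilon$, Young's inequality lets us absorb the last term. By the first estimate in \eqref{kato}, the resulting bound is independent of $n_1$, so $\sum_na_n^2<\infty$. By the second estimate in \eqref{kato}, the series $\sum_kS(-k)F_k$ converges in $L^2$. Hence $S(-n)u_n\to\phi_+$ strongly.
\end{proof}

\section{Growth of the moments of $Z$ for $d\geq1$}\label{sec-mom}

Let $\mathcal H^\sigma$ be the space with norm $\|h\|_{H^\sigma}+\|\jb{x}^\sigma h\|_{L^2}$. We use the well-known fact that decay of a free wave at two times implies smoothness.

\begin{lem}\label{lem-two}
For $\sigma\geq0$, we have
$$
\|S(1)w\|_{\mathcal H^\sigma}\lesssim\|\jb{x}^\sigma w\|_{L^2}+\|\jb{x}^\sigma S(1)w\|_{L^2}.
$$
\end{lem}

\begin{proof}
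With $h=e^{i|x|^2/4}w$, we have $S(1)w(x)=c_de^{i|x|^2/4}\widehat h(x/2)$. So the right hand side is equivalent to $\|h\|_{\mathcal H^\sigma}$. The Fourier transform and dilations are bounded on $\mathcal H^\sigma$. Multiplication by $e^{i|x|^2/4}$ is bounded too. For integer $\sigma$ this follows from the Leibniz rule and the equivalent norm $\sum_{|a|+|b|\leq\sigma}\|x^a\partial^bh\|_{L^2}$, and for other $\sigma$ by interpolation.
\end{proof}

We also need the Galilean invariance of the scheme: if $(u_n)$ is an orbit, then so is
\begin{equation}\label{gal}
e^{i(\xi\cdot x-n|\xi|^2)}u_n(x-2n\xi),\qquad\xi\in\R^d .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-mom}]
Suppose that the conclusion fails. After discarding finitely many steps, there are $y_n\in\R^d$ such that $\|\jb{x-y_n}^\sigma u_n\|_{L^2}$ is bounded for $n\geq0$. Since $|N(1)u_n|=|u_n|$, Lemma \ref{lem-two} shows that $u_n\in\mathcal H^\sigma\subset H^1\cap L^\infty$ for $n\geq1$.

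The momentum $\im\int\bar u\nabla u$ is conserved by $S(t)$. Under $N(1)$, it changes by
\begin{equation}\label{defG}
\int|u|^2\,\nabla\big(g(|u|^2)\big)=\int\nabla\big(G(|u|^2)\big)=0,\quad\mbox{where}\quad G(\rho)=\int_0^\rho tg'(t)\,dt .
\end{equation}
By \eqref{gal}, we may assume that the momentum is zero. Then $\int x|u_n|^2$ does not depend on $n\geq1$. As $\phi\neq0$, the sequence $y_n$ is bounded. By Lemma \ref{lem-two} again, $\{u_n\}_{n\geq1}$ is bounded in $\mathcal H^\sigma$, and hence precompact in $L^2$.

Choose $n_l\to\infty$ such that $u_{n_l+n}\to\tilde u_n$ in $L^2$ for each $n\in\Z$. Then $(\tilde u_n)_{n\in\Z}$ is an orbit which is bounded in $\mathcal H^\sigma$, and $\|\tilde u_n\|_{L^2}=\|\phi\|_{L^2}$. It is precompact in $L^2$, and $S(-n)\to0$ in the weak operator topology. Therefore $S(-n)\tilde u_n\rightharpoonup0$ as $n\to\pm\infty$.

Regard $\tilde u_n$ as a function of $x_1$ with values in $\A=H^{\sigma-1}(\R^{d-1})$, or in $\A=\mathbb{C}$ if $d=1$. The sequence is bounded in $H^1(\R;\A)$, and thus in $L^\infty\cap C^{1/2}$. Since $|x_1|\jb{\xi'}^{\sigma-1}\leq|x_1|^\sigma+\jb{\xi'}^\sigma$ for $\xi'\in\R^{d-1}$, the sequence $x_1\tilde u_n$ is bounded in $L^2(\R;\A)$. The weak convergence above also holds in $L^2(\R;\A)$, by boundedness. Theorem \ref{thm-liou} with $\kappa=0$ gives $\tilde u_n=0$, a contradiction.
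\end{proof}

\section{Absence of solitons and breathers}\label{sec-sol}

To deduce Theorem \ref{thm-sol}, we show by a virial argument that periodic orbits decay rapidly.

\begin{lem}\label{lem-decay}
Under the assumptions of Theorem \ref{thm-sol} with $x_0=0$, in either of the cases {\rm(a)} and {\rm(b)}, we have $\jb{x}^\sigma u_n\in L^2(\R^d)$ for all $n$ and all $\sigma>0$.
\end{lem}

\begin{proof}
Since $H^s$ is an algebra, each $u_n$ belongs to $H^s$. So $\rho_n=|u_n|^2$ is bounded and tends to zero at infinity. For $n<t\leq n+1$, let $u(t)=S(t-n)(u_n+F_n)$. Then $u(n)=u_n$ and $u(t+p)=e^{i\theta}u(t)$. Below, $\sum_n$ is the sum over $1\leq n\leq p$, and $\iint$ is the integral over $\R^d\times(0,p)$.

For $\varepsilon\in(0,1)$, let
$$
b(x)=\Big(\frac{\jb{x}^2}{1+\varepsilon\jb{x}^2}\Big)^\sigma,\qquad\|h\|_b^2=\int b|h|^2 .
$$
All constants will be independent of $\varepsilon$. The weight $b$ is bounded and radially increasing. It satisfies $|\nabla^lb|\lesssim\jb{x}^{-l}b$ and $b(x)\lesssim\jb{x-y}^{2\sigma}b(y)$. In particular, convolution with a kernel in $L^1(\jb{x}^\sigma dx)$ is bounded for $\|\cdot\|_b$.

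\medskip
\noindent\textbf{Step 1. A Poincar\'e inequality.}
Set $\zeta=0$ if $e^{i\theta}\neq1$, and $\zeta=\frac1p\int_0^pu(t)\,dt$ if $e^{i\theta}=1$. We claim that $h(t)=u(t)-\zeta$ satisfies
\begin{equation}\label{poin}
\sup_{0<t\leq p}\|h(t)\|_b^2\lesssim Q:=\iint b|\nabla u|^2+\sum_n\|F_n\|_b^2 .
\end{equation}
Let $\Pi$ be the Fourier multiplier with a symbol $\chi\in C_c^\infty(\R^d)$ which equals $1$ near the origin. The symbols $\xi_l(1-\chi(\xi))/|\xi|^2$ are smooth and of order $-1$, so their kernels lie in $L^1(\jb{x}^\sigma dx)$. Hence $\|(1-\Pi)h\|_b\lesssim\|\nabla h\|_b$. Note also that $\iint b|\nabla h|^2\leq Q$.

If $e^{i\theta}\neq1$, we take the support of $\chi$ so small that $e^{-ip|\xi|^2}\neq e^{i\theta}$ on it. Then the identity
$$
\big(e^{i\theta}-S(p)\big)u(t)=\sum_{t\leq n<t+p}S(t+p-n)F_n
$$
gives $\|\Pi h(t)\|_b^2\lesssim Q$. If $e^{i\theta}=1$, the same bound follows from
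$$
\Pi\big(u(t_2)-u(t_1)\big)=i\int_{t_1}^{t_2}\Pi\Delta u\,dt+\sum_{t_1\leq n<t_2}\Pi F_n
$$
and $\|\Pi\Delta u\|_b\lesssim\|\nabla u\|_b$. In both cases, we get $\iint b|h|^2\lesssim Q$. Finally, on each interval $(n,n+1]$,
$$
\Big|\frac d{dt}\|h\|_b^2\Big|=2\Big|\im\int\nabla(b\bar h)\cdot\nabla u\Big|\lesssim\|h\|_b^2+\|\nabla h\|_b^2+\|\nabla u\|_b^2 .
$$
This proves \eqref{poin}.

\medskip
\noindent\textbf{Step 2. The virial identity.}
Let $B$ be a smooth real vector field with compact support. The quantity $\im\int\bar u\,B\cdot\nabla u$ has period $p$. At $t=n$ it jumps by $-\int G(\rho_n)\dv B$, with $G$ as in \eqref{defG}. Between these times it obeys the free virial identity. Therefore
\begin{equation}\label{vir}
2\re\iint\sum_{k,l}\partial_kB_l\,\partial_k\bar u\,\partial_lu=\frac12\iint|u|^2\Delta\dv B+\sum_n\int G(\rho_n)\dv B .
\end{equation}
By truncation and dominated convergence, this remains true for any smooth $B$ whose derivatives of orders one to three are bounded.

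\medskip
\noindent\textbf{Step 3. The case $e^{i\theta}\neq1$.}
Take $B=xb(x)$, so that $\nabla B\geq b\,\mathrm{Id}$. Since $|G(\rho_n)|+|F_n|^2\lesssim\rho_n^2$, \eqref{poin} and \eqref{vir} give
$$
\sup_t\|u(t)\|_b^2\lesssim\sup_t\int b\jb{x}^{-2}|u(t)|^2+\sum_n\int b\rho_n^2 .
$$
For a large $R$ independent of $\varepsilon$, the integrals over $\{|x|>R\}$ are absorbed by the left hand side. Those over $\{|x|\leq R\}$ are bounded uniformly in $\varepsilon$. Letting $\varepsilon\to0$ proves the lemma in this case.

\medskip
\noindent\textbf{Step 4. The case $e^{i\theta}=1$.}
We are now in case (a), so $d=1$ and $g(\rho)=\lambda\rho^k+O(\rho^{k+1})$ with $\lambda>0$ and $k\geq1$. Integrating the equation for $u$ over one period gives $p\zeta''=i\sum_nF_n$. Since $\zeta=u_n-h(n)$ and $\re(i\overline{u_n}F_n)=-\rho_n\sin g(\rho_n)$, we have
$$
\frac p2\big(|\zeta|^2\big)''\leq p|\zeta'|^2-\sum_n\rho_n\sin g(\rho_n)+\sum_n|h(n)||F_n| .
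$$
Moreover, $\int_0^p|u|^2dt=p|\zeta|^2+\int_0^p|h|^2dt$ and $p|\zeta'|^2\leq\int_0^p|\partial_xu|^2dt$. Inserting these relations into \eqref{vir} with $B'=b$, we obtain
\begin{equation}\label{thr}
\begin{split}
&\iint b|\partial_xu|^2+\sum_n\int b\big(\rho_n\sin g(\rho_n)-G(\rho_n)\big)\\
&\qquad\leq\frac12\iint|b''||h|^2+\sum_n\int b|h(n)||F_n| .
\end{split}
\end{equation}
Here $\rho\sin g(\rho)-G(\rho)=\frac\lambda{k+1}\rho^{k+1}+O(\rho^{k+2})$, and $|F_n|^2\lesssim\rho_n^{2k+1}$. Let
$$
J=\iint b|\partial_xu|^2+\sum_n\int b\rho_n^{k+1}.
$$
By \eqref{poin}, $\sup_t\|h(t)\|_b^2\lesssim J$. Splitting the integrals in \eqref{thr} at $|x|=R$ with $R$ large, we get
$$
J\lesssim C_R+\Big(R^{-2}+\max_n\sup_{|x|>R}\rho_n^{k/2}\Big)J .
$$
Thus $J$ is bounded uniformly in $\varepsilon$, and so $\int\jb{x}^{2\sigma}\rho_n^{k+1}<\infty$. Since $\sigma$ is arbitrary, H\"older's inequality completes the proof.
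\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sol}]
Apply \eqref{gal} with $\xi=-x_0/(2p)$. This preserves $H^s$, and it replaces $x_0$ by $0$ and $\theta$ by $\theta-|x_0|^2/(4p)$. By Lemma \ref{lem-decay}, all moments of $|u_n|^2$ are then finite. They are periodic in $n$, hence bounded. Theorem \ref{thm-mom} gives $\phi=0$.
\end{proof}

\end{document}
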